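\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\bL}{\mathbb L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Mb}{\overline M}
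\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Nygaard filtrations and overconvergent Laurent $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete extension of $\Qp$ which is either discretely valued, with arbitrary residue field, or perfectoid. Let $X$ be any formal model of a smooth rigid space over $K$. We prove that the \'etale $\varphi$-modules attached to a $\Zp$-local system on the generic fibre of $X$ are overconvergent, compatibly on all transversal prisms over $X$. If $X$ is quasi-syntomic, this gives an equivalence between local systems and overconvergent Laurent $F$-crystals. When $X$ is a point, one recovers the theorem of Gao and Poyeton on $(\varphi,\tau)$-modules and the theorem of Du and Liu on Laurent $F$-crystals. We also show that the statement fails for a nodal curve, so smoothness of the generic fibre cannot be dropped.
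\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorem}

Fix a prime $p$, and suppose for the moment that $K/\Qp$ is complete and discretely valued with perfect residue field. Caruso \cite{Car13} describes the $p$-adic representations of $G_K$ by \'etale $(\varphi,\tau)$-modules, which are built from a Kummer tower. Gao and Poyeton \cite[Thm.~1.1.2]{GP21} prove that these modules are overconvergent, just as $(\varphi,\Gamma)$-modules are by \cite{CC98}.

The $\varphi$-module underlying a $(\varphi,\tau)$-module is one value of a larger object. By \cite{BS23}, a $\Zp$-local system on the generic fibre $X_\eta$ of a $p$-adic formal scheme $X$ gives an \'etale $\varphi$-module on \emph{every} prism over $X$. Caruso's module is the case of $X=\Spf\cO_K$ and the Breuil--Kisin prism. In this paper we ask whether overconvergence holds in this generality. The answer is yes if $X_\eta$ is smooth, however singular $X$ is, and it is no in general.

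\begin{notation}\label{nota}
We consider prisms $(A,(d))$ with principal ideal; these form a basis of the prismatic site. Such a prism is \emph{transversal} if $A/d$ is $p$-torsion free. For transversal $A$, put
\[
\cE_A:=A[1/d]^\wedge_p,\qquad
A^\dagger:=\Big\{\sum_{n\ge0}a_n\,p^n d^{-c(n+1)}\ :\ a_n\in A,\ c\in\Z^{\ge0}\Big\}\subset\cE_A .
\]
Let $X^\circ$ be the category of transversal prisms over $X$, with arrows written as ring maps. For a $\Zp$-local system $\bL$ on $X_\eta$ and $A\in X^\circ$, let $M_\bL(A)$ be the associated \'etale $\varphi$-module over $\cE_A$ (cf.\ \S\ref{quoted}).
\end{notation}

\begin{defn}\label{defoc}
\begin{enumerate}
\item A \emph{$\dagger$-model} of an \'etale $\varphi$-module $M$ over $\cE_A$ is a $\varphi$-stable finite projective $A^\dagger$-submodule $N$ with $\cE_A\otimes_{A^\dagger}N=M$. An \emph{overconvergent structure} on $\bL$ is a family of $\dagger$-models $N(A)\subset M_\bL(A)$, for $A\in X^\circ$, such that every map $A\to A'$ sends $N(A)$ into $N(A')$.
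\item A $p$-torsion free, $p$-complete ring $R$ is \emph{Kummer} if there is a family $(a_i)$ in $R$, possibly infinite, such that $\big(R[X_i^{1/p^\infty}]/(X_i-a_i)\big)^\wedge_p$ is perfectoid.
\end{enumerate}
\end{defn}

From now on, $K$ is a complete extension of $\Qp$ which is \emph{either discretely valued, with arbitrary residue field, or perfectoid}. Then $\cO_K$ is Kummer (Ex.~\ref{exkummer}).

\begin{thm}\label{main}
Let $X$ be a $p$-torsion free $p$-adic formal scheme such that either
\begin{enumerate}
\item[(a)] $X$ is covered by formal spectra of Kummer rings, or
\item[(b)] $X$ is locally topologically of finite type over $\cO_K$, and $X_\eta$ is smooth.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Every $\Zp$-local system $\bL$ on $X_\eta$ has a canonical overconvergent structure $N_\bL$. These structures are respected by all morphisms of local systems, and are compatible with tensor products and duals.
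\item Suppose $X$ is quasi-syntomic. (This is automatic in case \textup{(a)}, and holds in case \textup{(b)} for all local complete intersections.) Then $N_\bL$ is the only overconvergent structure on $\bL$, and $\bL\mapsto N_\bL$ is an equivalence onto the category of overconvergent Laurent $F$-crystals on $X$.
\end{enumerate}
\end{thm}

Here, as in \cite{DL}, an overconvergent Laurent $F$-crystal is a crystal $N$ of finite projective $A^\dagger$-modules on $X^\circ$ with an isomorphism $\varphi^*N\simeq N$. The notion makes sense for every $p$-torsion free quasi-syntomic $X$, so one might hope to remove smoothness from (b). This is not possible.

\begin{thm}\label{node}
Let $X=\Spf\cO_K\langle x^{\pm1},y^{\pm1}\rangle/((x-1)(y-1))$. There is a $\Zp$-local system of rank $3$ on $X_\eta$ which has no overconvergent structure.
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $X=\Spf\cO_K$ with $K$ discretely valued and with perfect residue field, Thm.~\ref{main} implies the theorem of Gao--Poyeton (Cor.~\ref{phitau}). For $K/\Qp$ finite, that theorem was first proved by Gao--Liu \cite{GL20}. Karnataki--Poyeton \cite{KP} extended it to arithmetic families.
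\item The closest earlier result is due to Du--Liu \cite{DL}. They introduced overconvergent Laurent $F$-crystals and proved Thm.~\ref{main} for $X=\Spf\cO_K$ with $K/\Qp$ finite. Their proof uses the loose crystalline lifts of \cite{GL20}, which need a finite residue field.
\item Evaluating $N_\bL$ on relative Breuil--Kisin prisms and their self-products gives overconvergence for geometric families of $(\varphi,\tau)$-modules, as suggested in \cite[Rem.~1.1.4(2)]{GP21}. Any Frobenius lift is allowed. The theorem also gives overconvergence of the descent datum over imperfect residue fields, the need for which is pointed out in \cite{Mon}.
\item In positive dimension, overconvergence along cyclotomic toric towers is proved in \cite{AB08,KL16}. For smooth partially proper rigid spaces, \cite[Thm.~1.15]{ALRS} is a decompletion theorem with $\Qp$-coefficients on the analytic prismatization. Thm.~\ref{main} is integral, and concerns all transversal prisms over a formal model.
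\end{enumerate}
\end{rem}

\begin{rem}
For models which are not quasi-syntomic, we construct a canonical overconvergent structure but do not prove that it is the only one. We do not treat general non-discretely valued base fields, and we make no attempt to optimize the radius of overconvergence.
\end{rem}

\subsection{Strategy of proof}
The only overconvergence result we use is the one for perfect prisms, due to Kedlaya--Liu. In particular, we use neither \cite{CC98} nor locally analytic vectors.

If $R$ is Kummer, a perfect prism $P^0$ covers $\Spf R$. As in \cite{DL}, the problem is then to show that a descent datum $U$, here over the self-product $P^1$ of $P^0$, is overconvergent. We bound the pole order of $U$ modulo $p^{n+1}$ by induction on $n$. The key point is that an additive cocycle modulo $p$ is controlled by its terms of Nygaard degree at most one (Prop.~\ref{key}). These terms are in turn controlled by Frobenius. This is a form, with coefficients, of the principle that the prismatic Frobenius is an isogeny; compare the notion of $F$-smoothness in \cite{BM23}.

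A singular model need not be covered by a perfect prism. Using a trick of Achinger \cite{Ach17}, we write $\bL$ as a direct summand of a local system pulled back from a polydisc. It remains to show that the projector is overconvergent. For this we show that a perfect prism does become available after a Frobenius twist and a bounded enlargement of the prism (Prop.~\ref{rigid}), in the spirit of Dwork's trick.

\subsection{Structure of the paper}
In \S\ref{secrings} we study the rings $A^\dagger$. In \S\ref{seccoc} we prove the estimate for cocycles, and in \S\ref{seckummer} we apply it to Kummer rings. Singular models are studied in \S\ref{secmodels}. Both theorems are proved in \S\ref{secfinal}.

\subsection{Notations}

\subsubsection{Prisms}
A transversal prism $A$ is classically $(p,d)$-complete, $A/p$ is $d$-torsion free, and $A\cap p^n\cE_A=p^nA$. A \emph{cover} is a $(p,d)$-completely faithfully flat map of prisms. Covers of transversal prisms are transversal, and covers are stable under base change in $X^\circ$ (cf.\ \cite[\S2]{DL}). We write $\gamma_m(\xi)=\prod_i\xi_i^{m_i}/m_i!$ and $|m|=\sum_i m_i$. All multi-indices have finite support.

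\subsubsection{Quoted results}\label{quoted}
\begin{enumerate}
\item[(Q1)] (\cite[\S3]{BS23}.) The ring $\cE_A/p$ and its completed perfection have the same finite \'etale algebras. \'Etale $\varphi$-modules over $\cE_A$ are equivalent to $\Zp$-local systems on $\Spec(\cE_A/p)$, hence on $\Spec((A_\perf/d)[1/p])$. This defines the crystal $M_\bL$, and shows that $\varphi$-invariants do not change under perfection. If $X$ is $p$-torsion free and quasi-syntomic, then $\bL\mapsto M_\bL$ is an equivalence onto crystals of \'etale $\varphi$-modules on $X^\circ$ (cf.\ also \cite[\S2]{DL}).
\item[(Q2)] (\cite[Thm.~8.5.3]{KL15}.) If $A$ is perfect and transversal, base change from \'etale $\varphi$-modules over $A^\dagger$ to those over $\cE_A$ is an equivalence. Thus each of the latter has a unique $\dagger$-model, which is functorial and contains all $\varphi$-invariant elements.
\item[(Q3)] (Drinfeld--Mathew \cite{Mat22}, cf.\ \cite[Thm.~2.2]{BS23}.) Finite projective modules over $S^\wedge_d[1/d]$ satisfy descent for $d$-completely faithfully flat maps of rings $S$.
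\item[(Q4)] (\cite[Prop.~7.2, 7.10, 7.11]{BS22}, \cite[\S4]{BMS19}.) For $S$ quasiregular semiperfectoid, there is an initial prism $\Delta_S$ among all prisms over $S$, bounded or not. It is transversal if $S$ is $p$-torsion free, and equals $W(S^\flat)$ if $S$ is perfectoid. Every quasi-syntomic ring $R$ has a quasi-syntomic cover by such an $S$. Every bounded prism over $R$ then has a cover receiving a map from $\Delta_S$.
\item[(Q5)] (\cite[Thm.~3.6.21]{KL15}.) Finite \'etale algebras over a perfectoid Tate ring are perfectoid, and correspond under tilting to finite \'etale algebras over its tilt.
\end{enumerate}

\section{A study of the overconvergent rings}\label{secrings}

\subsection{Pole orders}
Let $A$ be a transversal prism. For $x\in\cE_A$ and $n\ge0$, put
\[
w_n(x):=\min\{m\in\Z^{\ge0}: x\in d^{-m}A+p^{n+1}\cE_A\}.
\]
For a matrix we take the maximum over the entries. The function $w_n$ is ultrametric and non-decreasing in $n$, and $w_0$ is defined on $\cE_A/p$. A subset of $\cE_A$ is \emph{bounded} if there is a $c$ such that $w_n\le c(n+1)$ on it for all $n$. (This is unrelated to boundedness of a prism.)

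\begin{lem}\label{poles}
\begin{enumerate}
\item We have $w_{n+k}(p^kx)=w_n(x)$. Every $x$ can be written as $\sum_i p^id^{-w_i(x)}a_i$ with $a_i\in A$.
\item $w_n(xy)\le\max_{i+j=n}(w_i(x)+w_j(y))$, and $w_n(\varphi(x))\le p\max_{i\le n}(w_i(x)+n-i)$.
\item Maps of transversal prisms do not increase $w_n$, and covers preserve it.
\item The ring $A^\dagger$ is the union of all bounded sets. It is $\varphi$-stable, $A^\dagger/p=\cE_A/p$, and $p$ lies in its Jacobson radical.
\item The following are bounded: the $p$-adic closure of a bounded set, the ring generated by two bounded subrings, and $A[b]$ for $b\in pA^\dagger$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion of (1) follows from $A\cap p^k\cE_A=p^kA$. For the second, choose $x_i\in d^{-w_i(x)}A$ congruent to $x$ modulo $p^{i+1}$; then $x_i-x_{i-1}\in p^id^{-w_i(x)}A$. Item (2) follows from (1) and the expansion of $\varphi(d)^{-m}=d^{-pm}(1+p\delta(d)/d^p)^{-m}$. Item (3) holds because a cover is injective modulo each ideal $(p^{n+1},d^k)$. If $b\in pA^\dagger$, then $w_n(b)\le cn$ for some $c$, and by (2) the same bound holds on $A[b]$. In particular $\sum_k b^k\in A^\dagger$. The remaining assertions follow from (1) and (2).
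\end{proof}

If $d'\in A$ and $d'\equiv d\pmod p$, then using $d'$ in place of $d$ gives the same ring $A^\dagger$, by the expansion used for (2). So for perfect $A$ we may use a Teichm\"uller element, and $A^\dagger$ is the ring $\wt{\mathcal R}^{\mathrm{int}}$ of \cite{KL15}.

\begin{lem}\label{lift}
Let $\fo\subset\cE_A/p$ be a subring with $A/p\subset\fo\subset d^{-c}(A/p)$.
\begin{enumerate}
\item $\fo$ is the image of a bounded subring of $\cE_A$ containing $A$.
\item If $k$ is a perfect ring and $k\to\fo$ is a ring map, then its unique lift $W(k)\to\cE_A$ is a $\delta$-map with bounded image.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H\subset d^{-c}A$ be the preimage of $\fo$, and let $t=p/d^{2c}$. Then $H\cdot H\subset H+tA\subset H+tH$. Hence $\sum_n t^nH$ is a subring, and it is bounded with image $\fo$. For (2), the image of a Teichm\"uller element $[x]$ is $\lim_j x_j^{p^j}$, where $x_j\in H$ lifts the image of $x^{1/p^j}$. So $W(k)$ maps into the $p$-adic closure of this subring. The lift commutes with $\varphi$ by uniqueness.
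\end{proof}

\subsection{Descent}
For $h\ge1$, the map $A[\![t]\!]/(p-d^ht)\to\cE_A$, $t\mapsto p/d^h$, is injective. Indeed, if $\sum a_nt^n$ maps to $0$, one finds successively $b_n\in A$ with $a_0=pb_0$ and $a_n+d^hb_{n-1}=pb_n$. Let $A^{\dagger,h}$ be the image with $d$ inverted. Then $A^\dagger=\bigcup_hA^{\dagger,h}$.

By Lem.~\ref{poles}(4), a map of finite projective $A^\dagger$-modules is an isomorphism if it becomes one over $\cE_A$. So an overconvergent structure $N$ on $\bL$ is automatically an overconvergent Laurent $F$-crystal. By Lem.~\ref{poles}(3) and projectivity,
\begin{equation}\label{inter}
N(A)=M_\bL(A)\cap N(A')\quad\text{for every cover }A\to A'.
\end{equation}
The next lemma is essentially contained in \cite[\S2]{DL}.

\begin{lem}\label{descent}
Let $\mathcal C\subset X^\circ$ be a full subcategory. Suppose that $\mathcal C$ contains every object which receives a map from an object of $\mathcal C$, and that every object has a cover in $\mathcal C$. Then a compatible family of $\dagger$-models of $M_\bL(A)$, for $A\in\mathcal C$, extends uniquely to an overconvergent structure. In particular, overconvergent structures glue in the Zariski topology of $X$.
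\end{lem}
\begin{proof}
Let $A_h$ be the $d$-adic completion of $A[t]/(p-d^ht)$. It is $d$-torsion free, and $A_h/d=(A/(p,d))[t]$. Hence $A\mapsto A_h$ takes a cover and its \v Cech nerve to a $d$-completely faithfully flat map and its completed \v Cech nerve. The map $A_h\to A_{h+1}$, $t\mapsto dt$, factors through $A[\![t]\!]/(p-d^ht)$, so $A^\dagger=\varinjlim_hA_h[1/d]$.

Let $A\to A'$ be a cover with $A'\in\mathcal C$. The module $N(A')$ and its descent datum are defined at some finite level $h$. By (Q3) they descend to a finite projective $A^\dagger$-module $N(A)$. The modules $\cE_A\otimes N(A)$ and $M_\bL(A)$ have the same descent datum, so they agree, by (Q3) applied modulo powers of $p$. Formula \eqref{inter} now shows that $N(A)$ is $\varphi$-stable, independent of $A'$, and functorial. For the last assertion, let $\mathcal C$ consist of finite products of prisms lying over members of an open covering.
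\end{proof}

\section{Nygaard filtrations and cocycles}\label{seccoc}
In this section $R$ is a Kummer ring, with family $(a_i)$ and perfectoid ring $S$ as in Def.~\ref{defoc}.

\subsection{Self-products of the perfect prism}

\begin{example}\label{exkummer}
A $p$-torsion free perfectoid ring is Kummer, with the empty family. If $K$ is discretely valued, take a uniformizer $\pi$ together with lifts of a $p$-basis of the residue field. Adjoining the roots of these lifts gives a discrete valuation ring with uniformizer $\pi$ and perfect residue field. Adjoining the roots of $\pi$ and completing then gives a perfectoid ring. So $\cO_K$ is Kummer. If $R$ is Kummer, so are $R\langle z\rangle$ (add $z$ to the family) and all $p$-completely \'etale $R$-algebras. Since $R\to S$ is a quasi-syntomic cover, Kummer rings are quasi-syntomic \cite[\S4]{BMS19}.
\end{example}

Let $P^0=W(S^\flat)$, let $d$ generate the kernel of $P^0\to S$, and put $\varpi=\varphi^{-1}(d)$. The chosen roots of $a_i$ give Teichm\"uller elements $x_i^\alpha\in P^0$ for $\alpha\in\Z^{\ge0}[1/p]$.

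Let $A$ be a transversal prism over $R$, with ideal $(d_A)$, and let $\tilde a_i\in A$ lift $a_i$. The coproduct of $A$ and $P^0$ is the prismatic envelope
\begin{equation}\label{envelope}
A[y_i^{1/p^\infty}]\{(y_i-\tilde a_i)/d_A\}^\wedge,\qquad\delta(y_i^\alpha)=0 .
\end{equation}
Indeed, a map from \eqref{envelope} to a prism $C$ under $A$ amounts to compatible $p$-power roots of the $a_i$ in $C/d_A$. This is an $R$-algebra map $S\to C/d_A$, i.e., a map $P^0\to C$. By \cite[Prop.~3.13, Ex.~7.9]{BS22}, the envelope is a cover of $A$ and commutes with base change in $A$. (For an infinite family, pass to the completed colimit over finite subfamilies.)

Let $P^n$ be the coproduct of $n+1$ copies of $P^0$, with the maps $\iota_j:P^0\to P^n$ and $\iota_{jk}:P^1\to P^2$. We regard $P^n$ as a $P^0$-algebra through $\iota_0$. The maps $\iota_{01},\iota_{12}$ identify $P^2$ with $P^1\widehat\otimes_{\iota_1,P^0,\iota_0}P^1$. In $P^1$, put $y_i^\alpha=\iota_1(x_i^\alpha)$ and $\xi_i=(y_i-x_i)/d$.

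By the Hodge--Tate comparison \cite[Ex.~7.9]{BS22}, $P^1/d$ is the $p$-completed union of an increasing multiplicative filtration $(C_k)$. Here $C_0=(S[y_i^{1/p^\infty}]/(y_i-a_i))^\wedge_p$. The graded ring is the divided power polynomial algebra over $C_0$ on the classes of the $\xi_i\in C_1$, completed in each degree.

Let $\nu=(\alpha,m)$ run through pairs of multi-indices with $\alpha_i\in\Z[1/p]\cap[0,1)$ and $m_i\in\Z^{\ge0}$. Put $|\nu|=|m|$. The elements below are variants of the generators of the Nygaard filtration in \cite[\S12]{BS22} and \cite{AKN}.

\begin{lem}\label{basis}
There are $g_m,g_m'\in P^1$ with
\[
\varphi(g_m)=d^{|m|}g'_m,\qquad g'_m\equiv\gamma_m(\xi)\pmod d,
\]
such that both $b_\nu:=y^{\alpha/p}g_m$ and $b'_\nu:=y^\alpha g'_m$ form topological bases of $P^1$ over $P^0$. In particular $\varphi(b_\nu)=d^{|\nu|}b'_\nu$.
\end{lem}
\begin{proof}
\textbf{Step 1:} \emph{construction.} Fix $i$ and omit it from the notation. Put $\xi_{(0)}=\xi$, $z_{(0)}=y^{1/p}-x^{1/p}$, and
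\[
\xi_{(j+1)}=-\delta(\xi_{(j)}),\qquad z_{(j+1)}=\big(z_{(j)}^p-\varpi^{p^{j+1}}\xi_{(j)}\big)/p .
\]
Since $\varpi^p\equiv d\pmod p$, induction shows that $z_{(j)}\in P^1$ and $\varphi(z_{(j)})=d^{p^j}\xi_{(j)}$. It follows that
\begin{equation}\label{zrel}
z_{(j)}^p\in(p,d),\qquad z_{(j+1)}=\delta(\varpi^{p^j})\,\xi_{(j)}-\delta(z_{(j)}).
\end{equation}
Here $\delta(\varpi)$ is a unit, and $\delta(\varpi^{p^j})\in pP^0$ for $j\ge1$.

For $k\ge1$ we have $\varphi^k(d)\varphi^k(\xi)=y^{p^k}-x^{p^k}\in dP^1$. Modulo $d$, the element $\varphi^k(d)$ is $p$ times a unit. Since $P^1/d$ is $p$-torsion free, $\varphi^k(\xi)\in dP^1$. Each $\xi_{(j)}$ is a polynomial over $\Z[1/p]$ in $\xi,\varphi(\xi),\dots$ without constant term. So $\varphi(\xi_{(j)})\in dP^1$, that is,
\begin{equation}\label{xirel}
\xi_{(j)}^p\equiv p\,\xi_{(j+1)}\pmod d .
\end{equation}
Write $m_i=\sum_jm_{ij}p^j$ with $0\le m_{ij}<p$. By \eqref{xirel}, $\prod\xi_{i,(j)}^{m_{ij}}\equiv c_m\gamma_m(\xi)$ modulo $d$, for some $c_m\in\Z_{(p)}^\times$. Define
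\[
g_m=c_m^{-1}\prod z_{i,(j)}^{m_{ij}},\qquad g'_m=c_m^{-1}\prod\xi_{i,(j)}^{m_{ij}}.
\]
The quotient of $P^1/d$ by $C_{|m|}$ is $p$-torsion free, so $\gamma_m(\xi)\in C_{|m|}$. The description of the graded ring then shows that $(b'_\nu)$ is a topological basis.

\textbf{Step 2:} \emph{the $b_\nu$ span.} Let $Z\subset P^1$ be the subring generated by $P^0$, all $y_i^\alpha$, all $z_{i,(j)}$, and the ideal $(p,d)P^1$. We claim that $Z$ is $\delta$-stable; it suffices to check this on generators. The element $\delta(z_{(0)})$ is a polynomial in $x^{1/p},y^{1/p}$. For $j\ge1$ we have $\delta(z_{(j)})\equiv-z_{(j+1)}\pmod p$ by \eqref{zrel}. Finally $\delta(pa+db)\equiv a^p+\delta(d)b^p$ modulo $(p,d)$, and $Z$ contains all $p$-th powers, by \eqref{xirel} and the basis $(b'_\nu)$. This proves the claim.

By \eqref{zrel} with $j=0$, $Z$ contains each $\xi_i$. So it contains all $b'_\nu$, and $Z=P^1$. Since $z_{(j)}^p\in(p,d)$ and $y^{1/p}=z_{(0)}+x^{1/p}$, the $b_\nu$ span $P^1/(p,d)$. By completeness, every element of $P^1$ is a sum $\sum c_\nu b_\nu$ with $c_\nu\to0$ in $P^0$. Applying $\varphi$ and using the basis $(b'_\nu)$ shows that the $c_\nu$ are unique.
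\end{proof}

\subsubsection{The graded rings}\label{graded}
For $P^2$ we use the basis $\iota_{01}(b_{\nu'})\iota_{12}(b_{\nu''})$. We again denote it by $(b_\nu)$, with $|\nu|=|\nu'|+|\nu''|$. As $\iota_1(d)/d$ is a unit of $P^1$, the elements $d^{-|\nu|}\varphi(b_\nu)$ again form a topological basis. So for $n=1,2$, the Nygaard filtration $\Fil^kP^n:=\varphi^{-1}(d^kP^n)$ is given by
\[
\Fil^kP^n=\Big\{\sum c_\nu b_\nu:\ c_\nu\in\varpi^{\max(k-|\nu|,0)}P^0\Big\}.
\]
It is multiplicative, it is respected by maps of prisms, and its graded ring is $p$-torsion free.

Let $v,\ell_i\in\gr^1P^1$ be the classes of $\varpi$ and $y_i^{1/p}-x_i^{1/p}$. The class of $g_m$ is $\gamma_m(\ell)$, as one checks by applying $d^{-|m|}\varphi$. Put $\ell'=\iota_{01}(\ell)$ and $\ell''=\iota_{12}(\ell)$. Then
\begin{equation}\label{faces}
\iota_{02}(\ell)=\ell'+\ell'',\qquad\iota_{01}(v)=\iota_{02}(v)=v,\qquad\iota_{12}(v)\in\iota_{01}(\gr^1P^1).
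\end{equation}

\subsection{Cocycles modulo $p$}
Let $M$ be a crystal of finite projective $\cE_A$-modules on $(\Spf R)^\circ$. Put $\Mb^n=M(P^n)/p$ and
\[
\partial=\iota_{02}-\iota_{01}-\iota_{12}:\Mb^1\to\Mb^2 .
\]
Embed $\Mb^0$ as a direct summand of $S^\flat[1/d]^r$. A \emph{lattice} is an $S^\flat$-submodule $\fL\subset\Mb^0$ which is commensurable, up to powers of $d$, with $\Mb^0\cap(S^\flat)^r$.

Every element of $\Mb^n$ is uniquely a sum $\sum e_\nu b_\nu$ with $e_\nu\to0$ in $\Mb^0$. The submodule $\fL^n:=P^n\cdot\iota_0(\fL)$ is open, so it consists of those sums with all $e_\nu\in\fL$. We call $\fL$ \emph{stable} if $P^1\cdot\iota_1(\fL)=\fL^1$. In that case $d^k\fL$ is stable for all $k\in\Z$.

\begin{lem}\label{stable}
A stable lattice exists.
\end{lem}
\begin{proof}
Take any lattice $\fL_0$, and put $\fL=\{e\in\Mb^0:\iota_1(e)\in\fL_0^1\}$. The codiagonal $P^1\to P^0$ shows that $\fL\subset\fL_0$. The modules $P^1\iota_1(\fL_0)$ and $\fL_0^1$ are commensurable, since they come from two presentations of one finite projective module. So $\fL$ is a lattice.

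Let $e\in\fL$, and write $\iota_1(e)=\sum\iota_0(e_\nu)b_\nu$. Applying $\iota_{12}$ gives
\[
\sum\iota_{01}(\iota_1e_\nu)\,\iota_{12}(b_\nu)=\iota_2(e)=\iota_{02}(\iota_1e)\in\fL_0^2 .
\]
Comparing coefficients gives $\iota_1(e_\nu)\in\fL_0^1$, i.e., $e_\nu\in\fL$. Thus $P^1\iota_1(\fL)\subset P^1\iota_0(\fL)$. Exchanging the two factors of $P^1$ gives equality.
\end{proof}

\begin{prop}\label{key}
Let $\fL$ be stable, and let $\eta=\sum e_\nu b_\nu\in\fL^1$. Suppose that $\partial\eta\in d\fL^2$, and that $e_\nu\in d\fL$ whenever $|\nu|\le1$. Then $\eta\in d\fL^1$.
\end{prop}
\begin{proof}
Note that $d\fL=\varpi^p\fL$. Filter $\fL^n$ by
\[
\Fil^k\fL^n:=\Fil^kP^n\cdot\fL^n=\Big\{\sum e_\nu b_\nu:\ e_\nu\in\varpi^{\max(k-|\nu|,0)}\fL\Big\}.
\]
By stability, all cosimplicial maps between $\fL^1$ and $\fL^2$ respect this filtration. Since $\fL$ is $\varpi$-torsion free, \S\ref{graded} gives
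\[
\gr\fL^1=\bigoplus_{a,m}\gr^0\fL^1\cdot v^a\gamma_m(\ell),\qquad
\gr\fL^2=\bigoplus_{a,m',m''}\gr^0\fL^2\cdot v^a\gamma_{m'}(\ell')\gamma_{m''}(\ell'').
\]
The class of an element of $d\fL^2\cap\Fil^k\fL^2$ in $\gr^k\fL^2$ only involves terms with $a\ge p$.

Discard from $\eta$ all terms with $e_\nu\in d\fL$; this does not affect the hypotheses. Suppose that the remaining finite sum is nonzero. Its leading form, in degree $k$ say, is
\[
\sum_{a<p,\ |m|\ge2}f_{a,m}\,v^a\gamma_m(\ell)\ne0 .
\]
Choose $(a,m)$ with $f_{a,m}\ne0$, and $i$ with $m_i\ge1$. Consider the coefficient of $v^a\gamma_{m-1_i}(\ell')\,\ell''_i$ in the class of $\partial\eta$ in $\gr^k\fL^2$. We compute it using \eqref{faces}.
\begin{itemize}
\item The class of $\iota_{01}(\eta)$ has degree $0$ in $\ell''$, so it does not contribute.
\item All terms of the class of $\iota_{12}(\eta)$ have degree at least $2$ in $\ell''$, so it does not contribute.
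\item The class of $\iota_{02}(\eta)$ contributes $\iota_{02}(f_{a,m})$, since $\gamma_m(\ell'+\ell'')=\sum_{m'+m''=m}\gamma_{m'}(\ell')\gamma_{m''}(\ell'')$.
\end{itemize}
As $a<p$, we get $\iota_{02}(f_{a,m})=0$. But $\iota_{02}$ is injective on $\gr^0\fL^1$, because a codegeneracy is a left inverse. This is a contradiction.
\end{proof}

\begin{cor}\label{estimate}
Embed $\Mb^1$ and $\Mb^2$ as direct summands of finite free modules, and compute $w_0$ in these coordinates. Let $\eta^{(p)}$ denote the vector of $p$-th powers of the coordinates of $\eta$. There is a constant $c$ such that
\[
w_0(\eta)\le\max\big(w_0(\partial\eta),\ w_0(\eta^{(p)})/p\big)+c\qquad\text{for all }\eta\in\Mb^1 .
\]
\end{cor}
\begin{proof}
Changing the embeddings changes each of the three quantities by a bounded amount. So we may use the embeddings induced from that of $\Mb^0$. Fix a stable lattice $\fL$, and let $k\ge0$ be minimal with $\eta\in d^{-k}\fL^1$. Then $k=w_0(\eta)+O(1)$, and we may assume $k\ge1$.

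Apply Prop.~\ref{key} to $d^{-k}\fL$. One possibility is that $\partial\eta\notin d^{1-k}\fL^2$; then $w_0(\partial\eta)\ge k-O(1)$. Otherwise, $e_\nu\notin d^{1-k}\fL$ for some $\nu$ with $|\nu|\le1$. Since $S^\flat$ is perfect, $w_0(e_\nu^{(p)})\ge pk-O(1)$. Now $\eta^{(p)}=\sum e_\nu^{(p)}d^{|\nu|}b'_\nu$, and $(b'_\nu)$ is a topological basis. Hence $w_0(\eta^{(p)})\ge pk-O(1)$.
\end{proof}

\section{Overconvergence over Kummer rings}\label{seckummer}

\subsection{Pole orders of the descent datum}

\begin{thm}\label{kummer}
Let $R$ be Kummer. Every $\Zp$-local system $\bL$ on $(\Spf R)_\eta$ has a unique overconvergent structure, and every morphism of local systems respects these structures.
\end{thm}
\begin{proof}
Write $M=M_\bL$, and let $N^0\subset M(P^0)$ be the $\dagger$-model given by (Q2). By \eqref{envelope}, every prism has a cover $A$ which receives a map from $P^0$. On such an $A$ we are forced to take $N(A)=A^\dagger\otimes N^0$. By Lem.~\ref{descent} and (Q2), the theorem follows once this submodule is independent of the map $P^0\to A$. So we must show that $\iota_0(N^0)$ and $\iota_1(N^0)$ span the same $(P^1)^\dagger$-submodule of $M(P^1)$.

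\textbf{Step 1:} \emph{matrices.} Write $N^0$ as the image of an idempotent matrix $\Pi$ over $(P^0)^\dagger$. We represent a map between direct summands of free modules by the matrix which kills the complement. Let $\Phi$ and $\Psi$ be the matrices of $\varphi^*N^0\simeq N^0$ and of its inverse. Let $U$ be the matrix over $\cE_{P^1}$ of the identification $\iota_1^*M(P^0)=M(P^1)=\iota_0^*M(P^0)$. Using subscripts for the maps $\iota_j$ and $\iota_{jk}$, we have
\begin{equation}\label{eqU}
U=\Pi_0U\Pi_1,\qquad U_{02}=U_{01}U_{12},\qquad\varphi(U)=\Psi_0U\Phi_1 .
\end{equation}
Put $m_n=w_n(U)$. It suffices to show that $m_n=O(n)$. This gives one inclusion between the two submodules, and symmetry gives the other.

\textbf{Step 2:} \emph{a recursive bound.} Choose $c\ge1$ such that $w_j(\Pi)$, $w_j(\Phi)$ and $w_j(\Psi)$ are at most $c(j+1)$ for all $j$. For $n\ge1$, put
\[
\mu_n=\max\Big(\max_{0\le i<n}\big(m_i+c(n-i)\big),\ \max_{0<i<n}(m_i+m_{n-i})\Big).
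\]
We write $\lesssim$ for an inequality which holds up to an additive constant independent of $n$. We claim that $m_n\lesssim\mu_n$.

Write $U=V+p^nY$, where $V$ has entries in $d^{-m_{n-1}}P^1$. Then $w_i(V)=m_i$ for $i<n$, and $w_n(V)=m_{n-1}$. By Lem.~\ref{poles}(2),
\[
w_n(V-\Pi_0V\Pi_1)\lesssim\mu_n,\quad w_n(V_{02}-V_{01}V_{12})\lesssim\mu_n,\quad w_n(\varphi(V)-\Psi_0V\Phi_1)\lesssim p\mu_n .
\]
Substitute $U=V+p^nY$ in \eqref{eqU}, and reduce modulo $p^{n+1}$. By Lem.~\ref{poles}(1), we get
\begin{align*}
w_0(Y-\Pi_0Y\Pi_1)&\lesssim\mu_n,\\
w_0(Y_{02}-Y_{01}U_{12}-U_{01}Y_{12})&\lesssim\mu_n,\\
w_0(\varphi(Y))&\lesssim\max(p\mu_n,w_0(Y)).
\end{align*}
Let $\eta$ be the reduction of $\Pi_0Y\Pi_1$ modulo $p$. It represents an element of $\End(M)(P^1)/p$, and $\partial\eta$ is represented by $\eta_{02}-\eta_{01}U_{12}-U_{01}\eta_{12}$. The first two estimates give $w_0(\partial\eta)\lesssim\mu_n$. The third gives $w_0(\eta^{(p)})\lesssim\max(p\mu_n,w_0(Y))$. By Cor.~\ref{estimate} for the crystal $\End(M)$,
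\[
w_0(Y)\lesssim\max(\mu_n,w_0(\eta))\lesssim\max(\mu_n,w_0(Y)/p).
\]
Since $w_0(Y)$ is finite and $\mu_n\ge0$, this forces $w_0(Y)\lesssim\mu_n$. The claim follows, because $m_n\le\max(m_{n-1},w_0(Y))$.

\textbf{Step 3:} \emph{linear growth.} Choose $c'\ge0$ with $m_n\le\mu_n+c'$ for all $n\ge1$, and put $h=m_0+c+c'$. We show by induction that $m_n\le h(2n-1)$ for $n\ge1$. First, $m_0+cn+c'\le hn\le h(2n-1)$. For $0<i<n$, the induction hypothesis gives
\[
m_i+c(n-i)+c'\le h(2i-1)+h(n-i),\qquad m_i+m_{n-i}+c'\le h(2n-2)+c'.
\]
Both bounds are at most $h(2n-1)$.
\end{proof}

\section{Singular models, and Frobenius twists}\label{secmodels}

\subsection{A rigidity statement}\label{subrigid}
Let $A$ be a transversal prism. Let $\fo_A\subset\cE_A/p$ be the ring of power-bounded elements, i.e., the union of the subrings $\fo$ in Lem.~\ref{lift}. Its perfection $\fo_A^\perf=\varinjlim_\varphi\fo_A$ lies between $(A/p)^\perf$ and $d^{-1}(A/p)^\perf$. Put
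\[
A_*:=W\big((\fo_A^\perf)^\wedge_d\big).
\]
This is a perfect transversal prism under $A$, with $\cE_{A_*}=\cE_{A_\perf}$.

Let $W^\dagger\subset W(\cE_A)$ be the union of the rings $W(\Lambda)$, where $\Lambda$ runs through the bounded subrings of $\cE_A$ containing $A$. The union is filtered by Lem.~\ref{poles}(5). Reducing the Witt coordinates modulo $p$ gives a Frobenius-equivariant map $\kappa:W^\dagger\to A_*$. We embed $\cE_A$ in $W(\cE_A)$ by its $\delta$-structure. A bounded $\delta$-subring of $\cE_A$ then lies in $W^\dagger$, and on it $\kappa$ is the restriction of $\cE_A\to\cE_{A_*}$.

Let $F$ and $\mathsf V$ be the Witt vector Frobenius and Verschiebung, and put
\[
\cW:=\varinjlim\big(W^\dagger/d\xrightarrow{F}W^\dagger/F(d)\xrightarrow{F}W^\dagger/F^2(d)\to\cdots\big).
\]
The maps $\varphi^{-n}\kappa$ induce a map $\cW\to A_*/d$. Let $\mathfrak K$ be its kernel.

\begin{lem}\label{witt}
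The ring $\cW$ is $p$-torsion free, $\mathfrak K=p\mathfrak K$, and $\mathfrak K$ contains no nonzero idempotent.
\end{lem}
\begin{proof}
We first show:
\begin{equation}\label{star}
\text{if $z\in W^\dagger$ has first coordinate $z_0\in p\cE_A$, then $F^2z\in pW^\dagger$.}
\end{equation}
Write $z=[z_0]+\mathsf Vz'$, so that $F^2z=[z_0^{p^2}]+pFz'$. We have $z_0^{p^2}=p^2b$ with $b\in pA^\dagger$, and $[b]\in W^\dagger$ by Lem.~\ref{poles}(5). Moreover $[p^2]\in pW(\Zp)$, because the ghost components $p^{2p^i-1}$ of $[p^2]/p$ satisfy Dwork's congruences. This proves \eqref{star}.

Suppose $px=F^n(d)z$ in $W^\dagger$. Then $z_0=px_0/\varphi^n(d)\in p\cE_A$. By \eqref{star}, $F^2x\in F^{n+2}(d)W^\dagger$. So $\cW$ is $p$-torsion free.

Let $x\in W^\dagger$ represent an element of $\mathfrak K$ at level $n$. Then $x_0$ vanishes in $\fo_A^\perf/d^{p^n}$. So for some $k$, the reduction of $(x_0/d^{p^n})^{p^k}$ modulo $p$ lies in $\fo_A$. By Lem.~\ref{lift}(1), it lifts to an element $a$ of a bounded subring. Applying \eqref{star} to $F^kx-F^{n+k}(d)[a]$ shows that the class of $x$ lies in $p\cW$. Since $A_*/d$ is $p$-torsion free, this class lies in $p\mathfrak K$.

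Finally, suppose $\Lambda$ is bounded and $p$-adically closed, and $z\in W(\Lambda)$. All ghost components of $1-pz$ are units of $\Lambda$, so $1-pz$ is a unit of $W(\Lambda)$. Hence $p\cW$ contains no nonzero idempotent.
\end{proof}

\begin{prop}\label{rigid}
Let $R_0\to R$ be a finite ring map which is \'etale after inverting $p$. Let $A_1\supset A$ be a bounded $\delta$-subring of $\cE_A$. Let $\alpha,\beta:R\to A_1/d$ be ring maps which agree on $R_0$, and which agree after composition with $A_1/d\to A_*/d$. Then there are $n\ge0$ and a bounded $\delta$-subring $A_2\supset A_1$ such that $(A_2,(\varphi^n(d)))$ is a prism and
\[
\varphi^n\circ\alpha=\varphi^n\circ\beta:R\to A_2/\varphi^n(d).
\]
\end{prop}
\begin{proof}
Since $R[1/p]$ is \'etale over $R_0[1/p]$, the elements $\alpha(r)-\beta(r)$ generate an ideal of $\cW[1/p]$ which is generated by an idempotent. This idempotent lies in $\mathfrak K[1/p]=\mathfrak K$, so it is zero. Thus $\alpha=\beta$ in $\cW$, by Lem.~\ref{witt}.

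Let $r_j$ be finitely many generators of $R$ over $R_0$, and let $f_j\in A_1$ lift $\alpha(r_j)-\beta(r_j)$. There are $n$ and a bounded subring $\Lambda\supset A_1$ with $F^n(f_j)\in F^n(d)W(\Lambda)$ for all $j$. The intersection $\cE_A\cap W(\Lambda)$ is a $\delta$-subring of $\cE_A$ contained in $\Lambda$. It contains $A_1$ and all $\varphi^n(f_j/d)$. Let $A_2$ be its $p$-adic closure in $\cE_A$.

The ring $A_2$ is the inverse limit of its images in $\cE_A/p^k$. Each image lies between $A/p^k$ and some $d^{-c}(A/p^k)$, so $A_2$ is derived $(p,d)$-complete. As $\varphi^n(d)$ is a distinguished nonzerodivisor, $(A_2,(\varphi^n(d)))$ is a prism.
\end{proof}

\subsection{Finite maps to a polydisc}
In the rest of this section, $X=\Spf R$ is affine and satisfies hypothesis (b) of Thm.~\ref{main}. The second half of the next proof is the argument of \cite[Prop.~6.6.1]{Ach17}; cf.\ also \cite[App.~D]{Zav}.

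\begin{lem}\label{retract}
$X$ is a retract of an affine $\wt X=\Spf\wt R$ satisfying \textup{(b)}, for which there is a finite map $\cO_K\langle z_1,\dots,z_n\rangle\to\wt R$ that is \'etale after inverting $p$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_n$ be topological generators of $R$, and write $R[1/p]=K\langle x\rangle/J$. By smoothness, the map $J/J^2\to\bigoplus_iR[1/p]\,\mathrm dx_i$ has a retraction. Let $c_i\in J/J^2$ be the image of $\mathrm dx_i$. The $c_i$ generate $J/J^2$, and we regard them as functions on the normal bundle of $X_\eta$.

Along the zero section, the forms $\mathrm d(x_i+c_i)$ are a basis of the differentials of the total space. By quasi-compactness, they are a basis on the affinoid $\mathcal U=\{|c_i|\le|p|^k\}$ for some large $k$. Let $\wt R\subset\cO(\mathcal U)$ be the $R$-algebra topologically generated by the $c_i/p^k$. The zero section gives a retraction $\wt R\to R$.

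The special fibre of $\wt R$ has dimension at most $n$. By Noether normalization, there are $t_1,\dots,t_n\in\wt R$ such that $\wt R/p$ is finite over $(\cO_K/p)[t]$. Put $z_i=t_i^{p^b}+p(x_i+c_i)$. Then $\wt R$ is finite over $\cO_K\langle z\rangle$, since this holds modulo $p$. For large $b$, the forms
\[
p^{-1}\mathrm dz_i=\mathrm d(x_i+c_i)+p^{b-1}t_i^{p^b-1}\mathrm dt_i
\]
are still a basis on $\mathcal U$. So the map is \'etale on generic fibres.
\end{proof}

\subsection{Global sections are overconvergent}

\begin{prop}\label{sections}
Let $Y=\Spf R'$ be $p$-torsion free and quasi-syntomic, and let $g:X\to Y$ be a morphism. Let $N$ be an overconvergent structure on a local system $\bL$ on $Y_\eta$. Let $s\in H^0(X_\eta,g^*\bL)$. Then for every $A\in X^\circ$, the element $s_A\in M_\bL(A)^{\varphi=1}$ defined by $s$ lies in $N(A)$.
\end{prop}
\begin{proof}
Write $M=M_\bL$. We may pull everything back to $\wt X$ from Lem.~\ref{retract}, since a prism over $X$ is a prism over $\wt X$. So we assume that $R$ is finite over $R_0=\cO_K\langle z_1,\dots,z_n\rangle$, and \'etale after inverting $p$.

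Let $R_0\to S_0$ be the perfectoid cover from Ex.~\ref{exkummer}. Let $R'\to S'$ be a quasiregular semiperfectoid quasi-syntomic cover, and put $Q=\Delta_{S'}$. By \eqref{inter} and (Q4), we may replace $A$ by a cover. We then have a map $W(S_0^\flat)\to A$ over $R_0$, and a map $Q\to A$ over $R'$. We take $d\in W(S_0^\flat)$.

\textbf{Step 1:} \emph{a perfect prism with bounded image.} By (Q5), $S_0[1/p]\otimes_{R_0}R$ is perfectoid. Let $S_1$ be its ring of power-bounded elements. It is an $R$-algebra, as $R$ is integral over $R_0$. So $P:=W(S_1^\flat)$ is a perfect object of $X^\circ$.

The maps from $S_0$ and $R$ to $A/d$ give a map $S_1[1/p]\to(A_*/d)[1/p]$. Its tilt is a map $S_1^\flat[1/d]\to\cE_{A_*}/p$, whose source is finite \'etale over $S_0^\flat[1/d]$. By (Q1), it lifts to an $S_0^\flat$-algebra map $S_1^\flat[1/d]\to\cE_A/p$. The ring $S_1^\flat$ is contained in a finitely generated $S_0^\flat$-submodule of $S_1^\flat[1/d]$, so its image lies in some $d^{-c}(A/p)$. By Lem.~\ref{lift}(2), we obtain a $\delta$-map
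\[
\psi:P\to\cE_A
\]
with bounded image. By uniqueness of lifts, $\psi$ extends $W(S_0^\flat)\to A$. By construction, $\kappa\psi:P\to A_*$ is a map in $X^\circ$.

\textbf{Step 2:} \emph{a Frobenius twist.} Let $A_1$ be the bounded $\delta$-ring generated by $A$ and $\psi(P)$. The ring $A_1/d$ has two $R$-algebra structures, one through $A/d$ and one through $P/d$. They satisfy the hypotheses of Prop.~\ref{rigid}. So we get a prism $(A_2,(\varphi^k(d)))$ on which the two maps
\[
\varphi^k:A\to A_2,\qquad\varphi^k\psi:P\to A_2
\]
induce the same $R$-structure.

The ring $S''=S'\widehat\otimes_{R'}S_1$ is quasi-syntomic over $S_1$ and semiperfect modulo $p$. So it is $p$-torsion free and quasiregular semiperfectoid, and $T:=\Delta_{S''}$ is an object of $Y^\circ$ under both $Q$ and $P$. We have a ring map $S''\to A_2/\varphi^k(d)$. By (Q4), it gives a map of prisms $j:T\to A_2$. The restriction of $j$ to $Q$ is $Q\to A\xrightarrow{\varphi^k}A_2$, and its restriction to $P$ is $\varphi^k\psi$.

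Since $j(d)=\varphi^k(d)$ is a unit of $A^\dagger$, the map $j$ extends to $\cE_T\to\cE_A$. We claim that $j(T^\dagger)\subset A^\dagger$. Indeed, the image of an element of $T^\dagger$ has the form $b\sum_i(pb)^ia_i$, with $b\in A^\dagger$ and $a_i\in A_2$. This lies in $A^\dagger$ by Lem.~\ref{poles}(5).

\textbf{Step 3:} \emph{conclusion.} Define a $\varphi$-equivariant map
\[
\rho:M(T)=\cE_T\otimes_{\cE_Q}M(Q)\to M(A),\qquad b\otimes m\mapsto j(b)\,\varphi^k(m_A),
\]
where $m_A$ is the image of $m$ under $Q\to A$. Since $N(T)=T^\dagger\otimes N(Q)$, the map $\rho$ sends $N(T)$ into $N(A)$. By (Q2), $s_P\in N(P)$. Let $s_T\in N(T)$ be its image. Then $\rho(s_T)$ is a $\varphi$-invariant element of $N(A)$.

It remains to show that $\rho(s_T)=s_A$. By (Q1), this can be checked in $M(A_*)$. The map $j_*=\varphi^{-k}\kappa j:T\to A_*$ is a map in $Y^\circ$ which extends both $Q\to A\to A_*$ and $\kappa\psi$. By the formula for $\rho$, the composite $M(T)\xrightarrow{\rho}M(A)\to M(A_*)$ equals $\varphi^k\circ M(j_*)$. Since $\kappa\psi$ is a map over $X$, this composite sends $s_T$ to $\varphi^k(s_{A_*})=s_{A_*}$. This is also the image of $s_A$.
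\end{proof}

\section{Overconvergence of Laurent $F$-crystals}\label{secfinal}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Thm.~\ref{main}]
In case (a), existence, uniqueness and functoriality follow from Thm.~\ref{kummer} and Lem.~\ref{descent}. Compatibility with tensor products and duals follows from uniqueness. Consider case (b), and first let $X$ be affine.

\textbf{Step 1:} \emph{construction.} Let $X\xrightarrow{i}\wt X\xrightarrow{r}X$ and $f:\wt X\to Y=\Spf\cO_K\langle z_1,\dots,z_n\rangle$ be as in Lem.~\ref{retract}. As $f_\eta$ is finite \'etale, $\bL'=f_*r^*\bL$ is a local system, and $r^*\bL$ is a direct summand of $f^*\bL'$. So $\bL$ is a direct summand of $g^*\bL'$, where $g=fi$.

Call any way of writing $\bL$ as a summand of the pullback of a local system $\bL'$ on a polydisc a \emph{presentation}. For any presentation, $\bL'$ has an overconvergent structure $N_{\bL'}$ by Thm.~\ref{kummer}. Apply Prop.~\ref{sections} to $\End(\bL')$. It shows that the projector onto $\bL$ preserves $N_{\bL'}(A)$ for all $A\in X^\circ$. Its image is an overconvergent structure $N_\bL$ on $\bL$.

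\textbf{Step 2:} \emph{functoriality.} Let $\bL_1,\bL_2$ have presentations $(g_1,\bL_1')$ and $(g_2,\bL'_2)$ on polydiscs $Y_1,Y_2$. A morphism $\bL_1\to\bL_2$ gives a section of
\[
(g_1,g_2)^*\Hom(\mathrm{pr}_1^*\bL'_1,\mathrm{pr}_2^*\bL'_2).
\]
By Prop.~\ref{sections} for $Y_1\times Y_2$, it sends $N_{\bL_1}$ into $N_{\bL_2}$. Taking the identity shows that $N_\bL$ does not depend on the presentation. Presentations can be tensored, dualized and restricted to affine opens, so $N_\bL$ is compatible with these operations. By Lem.~\ref{descent}, this proves Item (1) for all $X$.

\textbf{Step 3:} \emph{uniqueness.} Let $X$ be affine and quasi-syntomic, and let $N_1,N_2$ be two overconvergent structures on $\bL$. Apply Prop.~\ref{sections} with $Y=X$, the structure $\Hom(N_1,N_2)$ on $\End(\bL)$, and $s=\mathrm{id}$. We get $N_1\subset N_2$, hence equality by symmetry. Uniqueness for general $X$ follows from Lem.~\ref{descent}.

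Finally, in both cases, (Q1) shows that every overconvergent Laurent $F$-crystal on a quasi-syntomic $X$ is an overconvergent structure on some $\bL$. It also shows that every morphism of such crystals comes from a unique morphism of local systems. This gives the equivalence in Item (2).
\end{proof}

\begin{cor}[{\cite[Thm.~1.1.2]{GP21}}]\label{phitau}
Let $K$ be discretely valued with perfect residue field. Then the $(\varphi,\tau)$-module of every $p$-adic representation of $G_K$ is overconvergent.
\end{cor}
\begin{proof}
We use the period rings of \cite{GP21}. Let $T$ be a $G_K$-stable lattice, and let $\fS\to\Ainf$ be the Breuil--Kisin prism with its usual embedding. Then $\cE_\fS=\mathbf A_{K_\infty}$ and $M_T(\fS)=(\mathbf A\otimes T)^{G_\infty}$. The ring $\fS^\dagger$ is local, so $N_T(\fS)$ has a basis. By (Q2), $N_T(\Ainf)=\Ainf^\dagger\otimes T$.

The matrix expressing this basis in a basis of $T$ is therefore invertible over both $\mathbf A$ and $\Ainf^\dagger$. So it is invertible over $\mathbf B^{[r,+\infty]}$ for large $r$. Taking invariants under $G_\infty$ and under $G_L$ gives the two conditions of \cite[Def.~6.2.5]{GP21}.
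\end{proof}

\subsection{A local system which is not overconvergent}

\begin{proof}[Proof of Thm.~\ref{node}]
\textbf{Step 1:} \emph{the local system.} The curve $X$ is the union of the tori $X_1=\{y=1\}$ and $X_2=\{x=1\}$, which meet at $x=y=1$. For a unit $f$, let $\mathcal K(f)$ be its Kummer extension of $\Zp$ by $\Zp(1)$. Put
\[
\bL_1=\Zp(2)\oplus\mathcal K(x)\ \text{ on }X_{1,\eta},\qquad\bL_2=\mathcal K(y)(1)\oplus\Zp\ \text{ on }X_{2,\eta}.
\]
Both have the fibre $T=\Zp(2)\oplus\Zp(1)\oplus\Zp$ at the node. By Milnor patching for finite \'etale algebras, they glue to a local system $\bL$ on $X_\eta$. Suppose that $\bL$ has an overconvergent structure $N$.

\textbf{Step 2:} \emph{two commuting automorphisms.} Let $C$ be a completed algebraic closure of $K$, and let $\Ainf=W(\cO_C^\flat)$, with its map $\theta$ to $\cO_C$. Let $q=[(1,\zeta_p,\zeta_{p^2},\dots)]$ and $d=(q-1)/(q^{1/p}-1)$. With $\delta(x)=\delta(y)=0$, consider
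\[
P=\Ainf[x^{\pm1},y^{\pm1}]\Big\{\frac{(x-1)(y-1)}d\Big\}^\wedge,\qquad D_1=\Ainf[x^{\pm1}]^\wedge,\qquad D_2=\Ainf[y^{\pm1}]^\wedge .
\]
These are objects of $X^\circ$; for $P$ this follows from \cite[Prop.~3.13]{BS22}. Setting variables equal to $1$ gives maps $P\to D_i\to\Ainf$, with the same composite for $i=1,2$. Since $q\equiv1\pmod d$, the substitutions $\sigma_1:x\mapsto qx$ and $\sigma_2:y\mapsto qy$ are commuting automorphisms of $P$ over $X$. The map $P\to D_i$ is $\sigma_i$-equivariant.

The local system $\bL_i$ is trivial on the perfection of $D_i$. So $M_\bL(D_i)=T\otimes\cE_{D_i}$, compatibly with $M_\bL(\Ainf)=T\otimes\cE_{\Ainf}$. Here $\sigma_i$ acts on $T$ by the Kummer monodromy $g_i$. In terms of elementary matrices,
\[
g_1=1\pm E_{23},\qquad g_2=1\pm E_{12}.
\]
The perfection of $D_i$ is a cover of $D_i$. Hence (Q2) and \eqref{inter} give $N(D_i)=T\otimes D_i^\dagger$.

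\textbf{Step 3:} \emph{specialization.} For large $h$, the module $N(P)$ descends to a finite projective $P^{\dagger,h}$-submodule $N_h$ which is stable under $\sigma_1$ and $\sigma_2$. Enlarging $h$, we may assume that its base change to $D_i^{\dagger,h}$ is $T\otimes D_i^{\dagger,h}$ for $i=1,2$.

Choose $n$ with $p^n>h$. The element $\theta\varphi^{-n}(d)$ has $p$-adic valuation $p^{-n}$, so $\theta\varphi^{-n}$ extends to a map $\Ainf^{\dagger,h}\to C$. Consider
\[
\rho:N_h\to T\otimes D_i^{\dagger,h}\to T\otimes\Ainf^{\dagger,h}\to T\otimes C .
\]
This map does not depend on $i$, and its image spans $T\otimes C$. Since $\theta\varphi^{-n}(q^{p^n})=1$, the map $D_i^{\dagger,h}\to C$ is invariant under $\sigma_i^{p^n}$. Therefore $\rho\circ\sigma_i^{p^n}=g_i^{p^n}\circ\rho$.

As $\sigma_1$ and $\sigma_2$ commute, so do $g_1^{p^n}$ and $g_2^{p^n}$. But their commutator is $1\pm p^{2n}E_{13}\ne1$, a contradiction.
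\end{proof}

\end{document}
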